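\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
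\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Base loci on the Hilbert square of a double plane]{Base loci on the Hilbert square of a double plane via explicit sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rie\ss\ showed that on the Hilbert square of a K3 surface of degree two and Picard rank one, exactly one big and nef line bundle has base points, that these form a plane, and that no such exception exists on the second birational model. We give a short proof which rests on two identities for the polars of the branch sextic. It needs no vanishing theorem, and it produces the nef cones and the second model along the way. We also include a short proof of generic base point freeness for polarized varieties of K3$^{[2]}$-type.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give an elementary proof of the results of Rie\ss\ \cite{Riess} on base points of big and nef line bundles on varieties of K3$^{[2]}$-type.

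On a K3 surface, the base locus of a big and nef line bundle is either empty or a smooth rational curve, by a theorem of Mayer \cite{Mayer}. Rie\ss\ discovered that on irreducible symplectic fourfolds a base locus can have codimension two. Her example is $X=\Hilb^2(S)$, where $\Pic(S)$ is generated by an ample class $H_S$ of square two. Let $H\in\Pic(X)$ be induced by $H_S$, let $2\delta$ be the class of the divisor of non-reduced subschemes, and put $L=H-\delta$.

\begin{theoremA}[{Rie\ss; see Theorems \ref{thm:plane}, \ref{thm:X}, \ref{thm:flop} and Corollary \ref{cor:unique}}]
The line bundle $H+L$ is ample, and its base scheme is isomorphic to $\bP^2$. Every other nef line bundle on $X$ is base point free. Apart from $X$ there is exactly one irreducible symplectic variety $X'$ birational to $X$, and all nef line bundles on $X'$ are base point free.
\end{theoremA}

The proof in \cite{Riess} starts from the nef and movable cones computed by Bayer and Macr\`i, from Wierzba's theorem on flops, and from Matsushita's theorem on isotropic nef classes. Sections are then lifted from the exceptional divisor of the flop by a vanishing theorem. The class $H+L$ is treated separately, by Riemann--Roch and a computation of the kernel of a multiplication map.

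None of these tools is used in our proof of Theorem A. The sections of $L$ and of $H+L$ are spanned by $2\times2$ minors, and these cut out the plane $P$ of fibres of the double cover $S\to\bP^2$. Every nef class other than $H+L$ is a sum of copies of
\[
H,\qquad 2H+L,\qquad H+2L,\qquad 2H+3L.
\]
The first of these is clearly base point free. For the other three we write down an extension to $X$ of every section on $P$. The statement for $X'$ follows formally, because its nef classes are sums of copies of the transforms of $L$ and $H+2L$.

Several ingredients have appeared before. Determinants of tautological bundles are used in \cite{Riess}, following a remark of Agostini, for the classes $aH+L$ with $a\geq2$; see also \cite[Section 3.6]{Debarre}. Hassett and Tschinkel \cite[Section 5.1]{HT} describe the plane $P$ and its flop. They also sketch a proof that $H+2L$ defines a morphism, using the quadrics through $S\subset\bP^{10}$, and our section of $H+2L$ is one of these quadrics. Linear systems of this kind are studied in higher genus in \cite{RRS}. The two expressions in Lemma \ref{lem:polars} are analogues, for a ternary sextic, of numerators of classical functions on the Jacobian of a genus two curve (compare \cite[Chapter 2]{CF}). What we add is the reduction to four classes and the explicit extension of sections, notably for $2H+3L$.

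The second result of \cite{Riess} concerns the moduli space $\cM_{d,m}$ of varieties of K3$^{[2]}$-type with a primitive polarization of square $2d$ and divisibility $m$.

\begin{theoremB}[{Rie\ss; see Section \ref{sec:generic}}]
If $\cM_{d,m}$ is non-empty, then the polarization of its generic member is base point free.
\end{theoremB}

Here a short proof is already known: tautological bundles settle all cases except $(d,m)=(3,2)$, and that case follows from the theorem of Beauville and Donagi on lines on cubic fourfolds \cite{BD}. See \cite[Section 3.6]{Debarre}, and \cite{Pilastro} for generalizations. We reproduce the first part of this argument. For $(3,2)$ we give a direct construction on a Hilbert square, which needs neither \cite{BD} nor the study of deformations of the base scheme in \cite{Riess}.

Section \ref{sec:basics} collects the standard facts that we use. We find the base locus of $H+L$ in Section \ref{sec:plane}, treat the other nef line bundles on $X$ in Section \ref{sec:sections}, and pass to $X'$ in Section \ref{sec:flop}. Section \ref{sec:generic} proves Theorem B and depends only on Section \ref{sec:basics}.

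\section*{General conventions}
The ground field is $\bC$, Picard groups are written additively, and curves are irreducible and complete. ``Generic'' refers to a dense Zariski-open set, and ``very general'' to the complement of countably many proper closed analytic subsets. The base scheme of a line bundle is the common zero scheme of its global sections.

\section{Basic properties of Hilbert squares and Mukai flops}\label{sec:basics}

\subsection{K3 surfaces of Picard rank one}\label{ssec:K3}
For each $k\geq1$ there is a K3 surface $S$ with $\Pic(S)=\bZ\cdot M_S$, where $M_S$ is ample of square $2k$. On any such surface $M_S$ is base point free. For $k=1$ it defines a double cover of $\bP^2$ branched along a smooth sextic. For $k\geq2$ it is very ample, and for $k=3$ it embeds $S$ in $\bP^4$ as the intersection of a quadric and a cubic (see \cite{SD}, \cite{HuyK3}).

\subsection{Sections on \texorpdfstring{Hilb$^2$(K3)}{Hilb2(K3)}}
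Let $S$ be a projective K3 surface and $X=\Hilb^2(S)$. Let $\Xi$ be the blow-up of $S\times S$ along the diagonal $\Delta$, with exceptional divisor $D$, and let $\tau$ exchange the factors. The quotient by $\tau$ is a double cover $\eps\colon\Xi\to X$ ramified along $D$. Together with the first projection $p\colon\Xi\to S$, it is the universal family. The decomposition into eigensheaves is $\eps_*\cO_\Xi=\cO_X\oplus\cO_X(-\delta)$, and $\eps^*\delta=D$.

For $M_S\in\Pic(S)$, the pullback of $M_S\boxtimes M_S$ to $\Xi$ descends to a line bundle $M$ on $X$. By \cite{Beauville},
\[
\Pic(X)=\Pic(S)\oplus\bZ\delta\ \subset\ H^2(X,\bZ)=H^2(S,\bZ)\oplus\bZ\delta.
\]
The sums are orthogonal for the Beauville--Bogomolov--Fujiki form $q$, which extends the intersection form of $S$ and satisfies $q(\delta)=-2$ and $A^4=3q(A)^2$.

\begin{lemma}\label{lem:sections}
For $b\geq0$, the sections of $M-b\delta$ correspond under pullback to the sections $s$ of $M_S\boxtimes M_S$ which satisfy $\tau^*s=(-1)^bs$ and vanish to order at least $b$ along $\Delta$. Given the sign condition, vanishing to order at least $b-1$ suffices.
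\end{lemma}

\begin{proof}
Locally on $X$, the summand $\cO_X(-\delta)$ is generated by an equation $t$ of $D$ with $\tau^*t=-t$. Invariant functions have even order along $D$, and anti-invariant functions have odd order. Hence $\cO_X(-b\delta)=t^b\cO_X\subset\eps_*\cO_\Xi$ consists of the $(-1)^b$-eigenfunctions of order at least $b$, or equivalently at least $b-1$. Now tensor with $M$ and take global sections.
\end{proof}

The tautological bundle $M_S^{[2]}\coloneqq\eps_*p^*M_S$ has fibre $H^0(Z,M_S|_Z)$ at $Z\in X$, and its determinant is $M-\delta$. For $s,s'\in H^0(S,M_S)$, the section $s\wedge s'$ of the determinant corresponds to $s\otimes s'-s'\otimes s$, as one sees at a pair of distinct points. By Lemma \ref{lem:sections} these sections span $H^0(X,M-\delta)$. So the base scheme of $M-\delta$ is defined by the $2\times2$ minors of the evaluation map
\begin{equation}\label{eq:ev}
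H^0(S,M_S)\otimes\cO_X\longrightarrow M_S^{[2]}.
\end{equation}

\begin{lemma}\label{lem:easy}
If $M_S$ is base point free, then so is $M$. If $M_S$ is very ample, then \eqref{eq:ev} is surjective and $M-\delta$ is base point free.
\end{lemma}

\begin{proof}
If $s\in H^0(S,M_S)$ has no zero on $Z$, then the section $s\otimes s$ of $M$ is non-zero at $Z$. Very ampleness means that $H^0(S,M_S)\to H^0(Z,M_S|_Z)$ is onto for all $Z\in X$.
\end{proof}

\subsection{Mukai flops}\label{ssec:flop}
We recall the construction of \cite[\S3]{Mukai}. Let $P\cong\bP^2$ be a plane in an irreducible symplectic fourfold $X$, let $P'$ be the dual plane, and let $\phi\colon\hat X\to X$ be the blow-up along $P$. The exceptional divisor $E$ is the incidence variety in $P\times P'$, and $\cO(E)|_E=\cO(-1,-1)$. Contracting $E$ onto $P'$ exhibits $\hat X$ as the blow-up $\phi'\colon\hat X\to X'$ of a smooth proper algebraic space along $P'$ (see \cite[Corollary 6.11]{Artin}). If $X'$ is projective, it is an irreducible symplectic variety.

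The identification $X\setminus P=X'\setminus P'$ gives an isomorphism $A\mapsto A'$ of Picard groups which preserves global sections. If $A|_P=\cO(n)$, then
\begin{equation}\label{eq:flop}
\phi'^*A'=\phi^*A+nE\qquad\text{and}\qquad A'|_{P'}=\cO(-n).
\end{equation}
Indeed, the two pullbacks differ by a multiple of $E$, and $\phi'^*A'$ is trivial on the fibres of $E\to P'$.

\subsection{Moduli of polarized varieties of \texorpdfstring{K3$^{[2]}$}{K3[2]}-type}\label{ssec:moduli}
The following is needed only for Theorem B. The divisibility $\dv(A)$ is the positive generator of the ideal $q(A,H^2(X,\bZ))$. On a Hilbert square, $\dv(aM-b\delta)=\gcd(a,2b)$ for primitive $M_S$, because $H^2(S,\bZ)$ is unimodular. For $d>0$, the space $\cM_{d,m}$ is non-empty exactly when $m=1$, or $m=2$ and $d\equiv3\pmod4$, and it is then irreducible (see \cite{Apostolov}, \cite[Theorem 3.5]{Debarre}).

\section{The two-dimensional base locus}\label{sec:plane}

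\begin{notation*}
In Sections \ref{sec:plane}--\ref{sec:flop}, $S$ is a K3 surface with $\Pic(S)=\bZ\cdot H_S$, where $H_S$ is ample of square two, and $X=\Hilb^2(S)$. The classes $H$ and $L=H-\delta$ form a basis of $\Pic(X)$, and $H$ is base point free by Lemma \ref{lem:easy}. We write the double cover $\pi\colon S\to\bP^2$ as
\[
w^2=f(x),\qquad x=(x_0,x_1,x_2),
\]
with $f$ a sextic form and $w\in H^0(S,3H_S)$. Thus $\pi_*\cO_S=\cO\oplus\cO(-3)$.
\end{notation*}

\begin{theorem}\label{thm:plane}
The line bundles $L$ and $H+L$ have the same base scheme $P$. It is isomorphic to $\bP^2$ and parametrizes the fibres of $\pi$. Moreover,
\begin{equation}\label{eq:degree}
(aH+bL)|_P=\cO(2a-b).
\end{equation}
\end{theorem}

\begin{proof}
The two line bundles are $kH-\delta$ for $k=1,2$. For these $k$, all sections of $kH_S$ are forms of degree $k$ in $x$. We compute the minors of \eqref{eq:ev} near a point $Z\in X$. Choose coordinates such that $x_0$ has no zero on $Z$, and use $x_0^k$ to trivialize $kH_S$. In a local basis $1,t$ of $\eps_*\cO_\Xi$, write
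\[
p^*(x_i/x_0)=\alpha_i+\beta_it\qquad(i=1,2).
\]
The sections of $kH_S$ become the polynomials of degree at most $k$ in these two functions. Since $1$ is among them, the ideal of minors is generated by their coefficients of $t$. For both values of $k$ this ideal is $(\beta_1,\beta_2)$.

Let $T\to X$ be a morphism, given by a family $Z_T\subset T\times S$. The functions $\beta_i$ pull back to zero precisely when $\pi\colon Z_T\to\bP^2$ factors through a morphism $T\to\bP^2$, which is then unique. In that case $Z_T\subset T\times_{\bP^2}S$, and equality holds because both are finite and flat of degree two over $T$. So the base scheme represents the same functor as $\bP^2$, and its universal family is $\pi$.

It follows that $(kH_S)^{[2]}|_P=\pi_*\pi^*\cO(k)=\cO(k)\oplus\cO(k-3)$. Taking determinants gives $L|_P=\cO(-1)$ and $(H+L)|_P=\cO(1)$, which implies \eqref{eq:degree}.
\end{proof}

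\section{Base point freeness via explicit sections}\label{sec:sections}

In this section we complete the picture on $X$.

\begin{theorem}\label{thm:X}
The nef cone of $X$ is spanned by $H$ and $H+2L$; in particular $H+L$ is ample. All nef line bundles on $X$ other than $H+L$ are base point free.
\end{theorem}

Only three line bundles need to be examined.

\begin{proposition}\label{prop:three}
The line bundles $2H+L$, $H+2L$ and $2H+3L$ are base point free.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{prop:three} implies Theorem \ref{thm:X}]
Let $R\subset X$ be the curve of subschemes supported at a given point of $S$. It is the isomorphic image of a fibre of $D\to\Delta$, so $H\cdot R=0$ and $L\cdot R=1$. If $A=aH+bL$ is nef, then restricting to $R$ and to $P$ gives $0\leq b\leq2a$. These inequalities define the cone spanned by $H$ and $H+2L$. Both classes are base point free, so this is the nef cone.

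If $A$ is a nef line bundle with $(a,b)\neq(1,1)$, then
\[
A=\begin{cases}
(a-c)H+c(H+2L)&\text{if } b=2c,\\
(a-2)H+(2H+L)&\text{if } b=1,\\
(a-c-2)H+c(H+2L)+(2H+3L)&\text{if } b=2c+3\geq3.
\end{cases}
\]
All coefficients are non-negative integers, so $A$ is base point free.
\end{proof}

To prove the proposition, denote the coordinates on $S\times S$ by $(x,w;y,z)$, so that $w^2=f(x)$ and $z^2=f(y)$. We say that a section of $iH_S\boxtimes jH_S$ has bidegree $(i,j)$. Thus $w$ and $z$ have bidegrees $(3,0)$ and $(0,3)$. Let $F$ be the symmetric six-linear form with $F(x,\dots,x)=f(x)$, and consider the polars
\[
F_i\coloneqq F(\underbrace{x,\dots,x}_{6-i},\underbrace{y,\dots,y}_{i}).
\]
They have bidegree $(6-i,i)$ and satisfy $\tau^*F_i=F_{6-i}$.

\begin{lemma}\label{lem:polars}
The sections
\[
\sigma\coloneqq wz-F_3\qquad\text{and}\qquad u\coloneqq wF_4-zF_1,
\]
of bidegrees $(3,3)$ and $(5,4)$, vanish to order at least two along $\Delta$.
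\end{lemma}

\begin{proof}
Work at the generic point of $\Delta$, with $x_0=y_0=1$, and compute modulo the square of the ideal of $\Delta$. The function $e\coloneqq F(x,\dots,x,y-x)/f(x)$ vanishes on $\Delta$, and multilinearity gives
\[
F_i\equiv w^2(1+ie).
\]
Since $z^2=F_6$, and $z=w$ on $\Delta$, we get $z\equiv w(1+3e)$. Therefore
\[
wz\equiv w^2(1+3e)\equiv F_3\qquad\text{and}\qquad zF_1\equiv w^3(1+4e)\equiv wF_4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Let $A$ be one of the three line bundles. It has no base point outside $P$, because neither $H$ nor $L$ has one. By \eqref{eq:degree}, $A|_P=\cO(n)$ with $n\geq0$ as listed below. To a form $g$ of degree $n$ in three variables we attach a section $s_g$ on $S\times S$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{r@{\;=\;}l|c|c|c}
\multicolumn{2}{c|}{A}&n&s_g&s_g(x,w;x,-w)\\ \hline
2H+L&3H-\delta&3&g(y)\,w-g(x)\,z&2w\,g(x)\\
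H+2L&3H-2\delta&0&g\,\sigma&-2w^2g\\
2H+3L&5H-3\delta&1&g(y)\,u-g(x)\,\tau^*u&4w^3g(x)
\end{array}
\]
In the first row, $s_g$ is antisymmetric of bidegree $(3,3)$. In the second it is symmetric of bidegree $(3,3)$, and in the third it is antisymmetric of bidegree $(5,5)$. In the last two rows it vanishes to order at least two along $\Delta$, by Lemma \ref{lem:polars}. So in each row Lemma \ref{lem:sections} shows that $s_g$ defines a section of $A$.

The last column follows from $F_i(x,x)=w^2$. A general point of $P$ is a pair of distinct points $(x,w)$, $(x,-w)$, so this column shows that $s_g|_P\neq0$ whenever $g\neq0$. The linear map
\[
H^0(\bP^2,\cO(n))\longrightarrow H^0(P,A|_P),\qquad g\longmapsto s_g|_P,
\]
is thus an injection between spaces of the same dimension, hence bijective. As $A|_P=\cO(n)$ is base point free, $A$ has no base point on $P$ either.
\end{proof}

\section{Base point freeness on the birational model}\label{sec:flop}

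Let $X'$ be the Mukai flop of $X$ in $P$, with the notation of Section \ref{ssec:flop}.

\begin{theorem}\label{thm:flop}
The flop $X'$ is projective, its nef cone is spanned by $H'+2L'$ and $L'$, and all nef line bundles on $X'$ are base point free.
\end{theorem}

\begin{proof}
By \eqref{eq:flop} and \eqref{eq:degree},
\[
\phi'^*(H'+2L')=\phi^*(H+2L)\qquad\text{and}\qquad\phi'^*L'=\phi^*L-E.
\]
The first bundle is base point free by Proposition \ref{prop:three}. So is the second, because $\phi$ is the blow-up of the base scheme of $L$. Since $\phi'_*\cO_{\hat X}=\cO_{X'}$, both $H'+2L'$ and $L'$ are base point free.

Their sum $H'+3L'$ has positive degree on every curve $C'\subset X'$. For $C'\subset P'$ this holds because the sum restricts to $\cO(1)$ on $P'$. Any other $C'$ is the strict transform of a curve $C\not\subset P$. The degrees $H\cdot C$ and $L\cdot C$ are non-negative, and they are not both zero since $H$ and $L$ generate $\Pic(X)$. Hence
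\[
(H'+3L')\cdot C'\geq(H'+2L')\cdot C'=(H+2L)\cdot C>0.
\]
So $H'+3L'$ defines a finite morphism. It is therefore ample, and $X'$ is projective.

The nef class $H'+2L'$ is not ample, since it is trivial on $P'$. Nor is $L'$, since $H^0(X',L')=\bigwedge^2H^0(S,H_S)$ has dimension three, so that $L'$ defines a morphism $X'\to\bP^2$. As $\Pic(X')$ has rank two, these two classes span the nef cone. They also form a $\bZ$-basis of $\Pic(X')$. Every nef line bundle is thus a sum of copies of them, and is base point free.
\end{proof}

The remaining assertion of Theorem A is a consequence.

\begin{corollary}\label{cor:unique}
Up to isomorphism, $X$ and $X'$ are the only irreducible symplectic varieties birational to $X$, and $X\not\cong X'$.
\end{corollary}

\begin{proof}
Let $Y$ be such a variety. As the canonical bundles are trivial, $Y$ and $X$ are isomorphic in codimension one \cite[Section 4]{Huy}. This identifies their line bundles and global sections. The ample cone of $Y$ is open, so we can choose a very ample class $A=aH+bL$ on $Y$ with $ab(b-2a)\neq0$. It has no fixed divisor on $X$ or on $X'$.

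The curves $R$ from Section \ref{sec:sections} sweep out a divisor, so $b=A\cdot R\geq0$. The curves in the fibres of $X'\to\bP^2$ cover $X'$. On them $L'$ has degree zero, and $H'$ has positive degree because $H'+3L'$ is ample. So $a\geq0$. Thus $A$ is ample on $X$ if $b<2a$, and on $X'$ if $b>2a$. Accordingly $Y=\Proj\bigoplus_{k\geq0}H^0(Y,kA)$ is isomorphic to $X$ or to $X'$. These two are not isomorphic, since only $X$ carries an ample line bundle with base points.
\end{proof}

\section{Generic base point freeness}\label{sec:generic}

As in \cite{Riess} and \cite{Debarre}, Theorem B is reduced to one example for each pair $(d,m)$.

\begin{proposition}\label{prop:examples}
If $\cM_{d,m}\neq\emptyset$, then the Hilbert square $Y$ of some projective K3 surface carries a primitive base point free line bundle $A$ with $q(A)=2d$ and $\dv(A)=m$.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{prop:examples} implies Theorem B]
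The bundle $A$ is nef and $A^4=3q(A)^2>0$, so $H^1(Y,A)=0$ by Kawamata--Viehweg vanishing. Its sections therefore extend to every small deformation $(Y_t,A_t)$ of the pair, and $A_t$ is base point free. The manifold $Y_t$ is K\"ahler and $A_t$ is big, so $Y_t$ is projective by Moishezon's theorem. For a very general deformation of the pair, $\Pic(Y_t)=\bZ\cdot A_t$ by the local Torelli theorem (see \cite[Section 1]{Huy}). The effective generator $A_t$ is then ample, and $(Y_t,A_t)\in\cM_{d,m}$.

In polarized families $h^0$ is constant by Kodaira vanishing, so base point freeness is a Zariski-open condition on $\cM_{d,m}$. We have found a point where it holds, and $\cM_{d,m}$ is irreducible.
\end{proof}

The example for $(d,m)=(3,2)$ comes from the next lemma. Its sections are modelled on the Pl\"ucker coordinates of the known map from $\Hilb^2(S)$ to the variety of lines on a nodal cubic fourfold \cite{Hassett}; the proof does not use that map.

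\begin{lemma}\label{lem:six}
Let $S=\{Q=G=0\}\subset\bP^4$ be a smooth complete intersection of a quadric and a cubic which contains no line, and let $M_S=\cO_S(1)$. Then $2M-3\delta$ is base point free on $\Hilb^2(S)$.
\end{lemma}

\begin{proof}
The fibre of $\cT\coloneqq M_S^{[2]}$ at $Z$ is the space of linear forms on the line $\ell_Z$ spanned by $Z$. The quadratic forms on $\ell_Z$ which vanish on $Z$ form the line bundle
\[
N\coloneqq\ker\big(\Sym^2\cT\twoheadrightarrow(2M_S)^{[2]}\big),
\]
of class $3(M-\delta)-(2M-\delta)=M-2\delta$. Hence $N\otimes\det\cT$ has class $2M-3\delta$. The cubic forms on $\ell_Z$ which vanish on $Z$ form the bundle $N\otimes\cT$. Restricting $Q$ and $G$ to the lines $\ell_Z$ thus gives sections $s_Q$ of $N$ and $s_G$ of $N\otimes\cT$. They have no common zero, because $\ell_Z\not\subset S$.

If $s_Q(Z)\neq0$, multiply $s_Q$ by a section of $\det\cT=M-\delta$ which is non-zero at $Z$ (Lemma \ref{lem:easy}). If $s_G(Z)\neq0$, dualize the surjection $\cO^{\oplus5}\to\cT$ to obtain a subbundle
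\[
N\otimes\cT\cong N\otimes\det\cT\otimes\cT^\vee\ \subset\ (N\otimes\det\cT)^{\oplus5}.
\]
Then one of the five components of $s_G$ is non-zero at $Z$. In both cases we have a section of $2M-3\delta$ which does not vanish at $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
By Section \ref{ssec:moduli}, the following table covers all pairs $(d,m)$. In each row take $Y=\Hilb^2(S)$, where $\Pic(S)$ is generated by an ample class $M_S$ of the indicated square.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
(d,m)&M_S^2&A\\ \hline
(d,1)&2d&M\\
(4k-1,2),\ k\geq2&2k&2M-\delta\\
(3,2)&6&2M-3\delta
\end{array}
\]
The class $A$ is primitive, of square $2d$ and divisibility $m$. By Section \ref{ssec:K3}, $M_S$ is base point free in the first row and $2M_S$ is very ample in the second, so Lemma \ref{lem:easy} applies. In the third row the degree of every curve on $S$ is divisible by six, so Lemma \ref{lem:six} applies.
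\end{proof}

\end{document}
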